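\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{The Galois Group of the Likelihood Integral}}
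\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The integrals of the likelihood function of a hypersurface arrangement satisfy linear difference equations in the exponents. The rank of this system is the maximum likelihood degree $N$, and its classical limit is the likelihood correspondence. We determine its connected Galois group for every primitive strict normal crossing arrangement of at least $n+2$ hypersurfaces in $\PP^{n-1}$. The group is $\GL_N$, except for hyperplanes whose dual points lie on a rational normal curve or are self-associated. Outside these exceptions, the $N$ master integrals are algebraically independent, and every nontrivial family that avoids the Euler discriminant has big monodromy. The group is also $\GL_N$ for complete intersection models and for string integrals on $\cM_{0,r}$.
\end{abstract}

\section{Introduction}

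This article concerns integrals over complements of hypersurface arrangements. They are marginal likelihoods in Bayesian statistics, and they are string amplitudes and Feynman integrals in particle physics. A basic problem is to find the relations among them. The linear relations are well understood: integration by parts leaves finitely many \emph{master integrals}, and their number is the maximum likelihood (ML) degree \cite{BBKP,LS91,MT}. Our aim is to find the nonlinear relations. These are controlled by a Galois group, which we compute.

Let $f_1,\ldots,f_m\in\CC[x_1,\ldots,x_n]$ be forms of degrees $d_1,\ldots,d_m$, with $n\geq 2$. Their hypersurfaces $D_i=V(f_i)$ make up an arrangement $\cA$ in $\PP^{n-1}$, with complement $U$. We assume that $\cA$ is \emph{strict normal crossing (SNC)}: each scheme $D_I=\bigcap_{i\in I}D_i$ is smooth of codimension $|I|$, and hence empty for $|I|\geq n$. The exponents of the likelihood function $f^s=f_1^{s_1}\cdots f_m^{s_m}$ range over
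\[
H\,=\,\{\,s\in\CC^m\,:\,d_1s_1+\cdots+d_ms_m=0\,\}.
\]
We write $\Lambda=H\cap\ZZ^m$ and $K=\CC(H)$, and we set $\omega=\sum_i s_i\,d\log f_i$. For general $s$, the number of zeros of $\omega$, counted with multiplicity, is the ML degree $N=(-1)^{n-1}\chi(U)$; see \cite{CHKS}. As $s$ varies, these zeros trace out the likelihood correspondence. Its equations are the subject of the work of Kahle, Schenck, Sturmfels and Wiesmann \cite{KSSW}, which is our point of departure.

We now pass from critical points to integrals $\int f^s\eta$. By Stokes' Theorem, such an integral depends only on the class of the differential form $\eta$ in the following space.

\begin{definition}
The \emph{contiguity module} of $\cA$ is the $K$-vector space
\begin{equation}\label{eq:M}
M\,=\,\bigl(\Omega^{n-1}(U)\otimes K\bigr)\,\big/\,(d+\omega\wedge)\bigl(\Omega^{n-2}(U)\otimes K\bigr),
\end{equation}
together with the shift operators $\sigma_a\bigl(g(s)\,\eta\bigr)=g(s+a)\,f^a\eta$ for $a\in\Lambda$.
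\end{definition}

The space $M$ has dimension $N$. It is a \emph{difference module}, that is, a system of linear recurrences in $s$. For large $s$, the shifts degenerate to multiplication operators on the likelihood correspondence \cite{Aomoto,MT}. Picard--Vessiot theory attaches to $M$ an algebraic group $\Gal(M)\subseteq\GL_N(\CC)$. We write $G$ for its identity component. The smaller this group is, the more relations the integrals satisfy. Theorems \ref{thm:main} and \ref{thm:general} say that $G=\GL_N$, apart from explicit exceptions.

Groups of this kind have a substantial literature. The module $M$ is the Mellin transform of a perverse sheaf on a torus \cite{LS91}, and $\Gal(M)$ is the counterpart of the convolution group of Gabber and Loeser \cite{GL}. Over finite fields, such groups govern the distribution of character sums. They were computed for many sheaves on curves by Katz \cite{KatzCE,KatzKR} and by Forey, Fres\'an and Kowalski \cite{FFK}. In higher dimension, the closest results concern abelian varieties. Lawrence and Sawin \cite{LawSaw} treat hypersurfaces, and their method was adapted to certain hypersurfaces in tori by C.~Ji. Javanpeykar, Kr\"amer, Lehn and Maculan \cite{JKLM} treat smooth subvarieties of less than half the ambient dimension, under ampleness and numerical hypotheses. Our subvarieties of the torus may be singular, and they have any positive dimension and any codimension at least two. The new tool is the boundary, which a projective subvariety of an abelian variety does not have. We show that the residues along the $D_i$ come from cocharacters of $G$, and we read off $G$ from their relative position.

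Here is a first instance, of ML degree $7$.

\begin{example}[Four lines and a conic]\label{ex:intro}
Let $\Delta$ be the triangle $\{x,y\geq0,\ x+y\leq1\}$, and consider the meromorphic function
\[
Z(s_1,s_2,s_3,s_4)\,=\,\int_\Delta x^{s_1}y^{s_2}(1-x-y)^{s_3}(1+x^2+y^2)^{s_4}\,dx\,dy.
\]
Together with the line at infinity, the four factors define an SNC arrangement with $n=3$, $m=5$ and $N=7$. Our results imply that the shifts $Z(s+a)$, for $a\in\ZZ^4$, generate a field of transcendence degree $7$ over $\CC(s)$.

The proof looks at $s_1=s_2=s_3=0$. There we can take the residue of a twisted cohomology class along each side of $\Delta$. A side is a line with five punctures, so the residue lands in a space of dimension $3$. We obtain three kernels $W_1,W_2,W_3\subset\CC^7$. Each has dimension $4$. Any two span a hyperplane, because two sides meet in one point. All three span $\CC^7$, because the three sides have no common point. Their intersection is nonzero. We shall see that such a configuration forces $G=\GL_7$.
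\end{example}

Section \ref{sec:main} states our results. Section \ref{sec:lattices} constructs lattices in $M$ from logarithmic forms and computes the residues. Section \ref{sec:walls} turns the residues into cocharacters and settles the nonlinear case. Section \ref{sec:classical} returns to the likelihood correspondence. We use it there to identify the exceptional hyperplane arrangements and to study families.

We stress that the coefficients of the $f_i$ are not assumed to be general. The theorems apply to a given arrangement, such as the one in Example \ref{ex:intro}. The SNC hypothesis is the nonvanishing of one polynomial in these coefficients, the Euler discriminant of \cite{KSSW}.

\section{Main Results}\label{sec:main}

The units $f^a$, for $a\in\Lambda$, define a map $F:U\to T$ to the torus $T=\Hom(\Lambda,\CC^*)$. It is finite when $m\geq n$, since the $f_i$ then have no common zero.

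\begin{definition}
The arrangement is \emph{primitive} if $F$ is birational onto its image and $t\cdot F(U)\neq F(U)$ for all $t\neq1$ in $T$.
\end{definition}

For instance, an SNC arrangement is primitive if it contains $n+1$ hyperplanes.

Two classes of hyperplane arrangements play a special role. Suppose all $f_i$ are linear, and let $L\subset\CC^m$ be the image of $(f_1,\ldots,f_m)$. We also view the $f_i$ as $m$ points in the dual projective space. These points are \emph{self-associated} if $m=2n$ and $L^\perp$ is obtained from $L$ by rescaling the coordinates.

\begin{theorem}\label{thm:main}
Let $\cA$ be a primitive SNC arrangement of $m\geq n+2$ hypersurfaces in $\PP^{n-1}$. Then $G=\GL_N$, with two exceptions. In both, all $f_i$ are linear and $3\leq n\leq m-3$.
\begin{enumerate}
\item[(a)] If the dual points lie on a rational normal curve, then $G$ is the image of $\GL_{m-2}$ acting on $\bigwedge^{n-1}\CC^{m-2}$.
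\item[(b)] If the dual points are self-associated and lie on no such curve, then $G$ is the connected group of similitudes of a nondegenerate symmetric or alternating form.
\end{enumerate}
\end{theorem}

The relations behind (a) and (b) are classical. They are the wedge formula of Terasoma \cite{Terasoma} and the duality of Gel'fand and Graev \cite{GG}. The theorem says that there are no others.

\begin{remark}
Primitivity cannot be dropped. Five general conics $a_ix^2+b_iy^2+c_iz^2$ form an SNC arrangement with $N=33$. The sign changes of $x,y,z$ split $M$ into a direct sum. The scheme of critical points is reducible as well: $21$ of the $33$ points lie on the coordinate lines. We make no assumption on the irreducibility of that scheme.
\end{remark}

The nonlinear case of Theorem \ref{thm:main} has little to do with projective space. Let $Y$ be any smooth irreducible projective variety of dimension $n-1\geq1$, with an ample line bundle $\cO(1)$. Let $f_i$ be a section of $\cO(d_i)$, where $d_i\geq1$. All definitions above make sense on $Y$.

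\begin{theorem}\label{thm:general}
Let $\cA$ be a primitive SNC arrangement of $m\geq n+2$ hypersurfaces on $Y$. If $\chi\bigl(Y\backslash(D_i\cup D_j)\bigr)\neq0$ for some pair $i\neq j$, then $G=\GL_N$.
\end{theorem}

This covers the implicit models of algebraic statistics \cite{HuhSt}. These are subvarieties of $\PP^{m-2}$, and $\cA$ is cut out by the $m-1$ coordinates and their sum.

\begin{corollary}\label{cor:implicit}
Let $Y\subsetneq\PP^{m-2}$ be a smooth complete intersection of positive dimension, defined by equations of degree at least two. If the $m$ hyperplanes above form an SNC arrangement on $Y$, then $G=\GL_N$.
\end{corollary}

The method also reaches arrangements that are far from SNC. The most prominent one has as its complement the moduli space $\cM_{0,r}$ of $r$ points on a line. Here $\Lambda$ is the lattice of all units modulo constants, the coordinates on $H$ are the Mandelstam invariants, and $M$ is the space of tree-level string integrands.

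\begin{theorem}\label{thm:string}
For $U=\cM_{0,r}$ with $r\geq5$, we have $G=\GL_{(r-3)!}$.
\end{theorem}

We now state two consequences. A \emph{solution} of $M$ is a $K$-linear map from $M$ to the field of meromorphic functions on $H$ that commutes with shifts. An example is $\eta\mapsto\int_\Delta f^s\eta$ in Example \ref{ex:intro}. The images of a basis of $M$ are the master integrals.

\begin{corollary}\label{cor:independent}
If $G=\GL_N$, then the $N$ master integrals of any nonzero solution are algebraically independent over $\CC(s)$. Thus every polynomial relation among the values of the solution follows from integration by parts, and their transcendence degree is the ML degree.
\end{corollary}

The second consequence concerns dependence on the coefficients of the $f_i$. For fixed $s$, the twisted cohomology groups of a family of SNC arrangements form a local system.

\begin{theorem}\label{thm:families}
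Let $(\cA_z)$ be an algebraic family of SNC arrangements of $m\geq n+2$ hypersurfaces on $Y$, over a smooth irreducible curve $B$. Suppose that $G=\GL_N$ for very general $z$, and that the varieties $F_z(U_z)$ for two general $z$ are not translates of each other in $T$. Then, for very general $s\in H$, the Zariski closure of the monodromy group contains $\SL_N$.
\end{theorem}

\section{Lattices in a Difference Module}\label{sec:lattices}

We work in a setting that includes Theorem \ref{thm:string}. Let $D=D_1+\cdots+D_m$ be an SNC divisor on a smooth irreducible projective variety $Y$ of dimension $n-1$, with affine complement $U$. Let $\Lambda\subset\ZZ^m$ be a lattice with a homomorphism $a\mapsto f^a$ to the units on $U$, such that $f^a$ has divisor $aD=\sum a_iD_i$. Put $H=\Lambda\otimes\CC\subset\CC^m$, and define $K,T,F,\omega,M$ as before. The residue of $\omega$ along $D_i$ is $s_i$. We assume that no $s_i$ vanishes on all of $H$. We set
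\[
N_I\,=\,(-1)^{n-1-|I|}\,\chi\Bigl(D_I\,\backslash\bigcup_{j\notin I}D_j\Bigr)
\qquad\text{and}\qquad
U_J\,=\,Y\,\backslash\bigcup_{i\notin J}D_i .
\]
Thus $N_\emptyset=N$ and $U_\emptyset=U$. We abbreviate $N_i=N_{\{i\}}$.

For $a\in\ZZ^m$, consider the logarithmic de Rham complex
\[
C_a\,=\,\bigl(\,\Omega_Y^\bullet(\log D)(-aD)\otimes\cO_H,\ d+\omega\wedge\,\bigr).
\]
Its hypercohomology in degree $n-1$ is a coherent sheaf $\cH_a$ on $H$. We put $\cH=\cH_0$, and we write $C_a(p)$ and $\cH_a(p)$ for the fibers at $p\in H$. The next lemma collects standard facts from the theory of Esnault and Viehweg \cite{EV}.

\begin{lemma}\label{lem:log}
Let $p\in H$ and $J=\{i:p_i\in\ZZ\}$.
\begin{enumerate}
\item[(1)] The map $\cH_{a+e_i}\to\cH_a$ is an isomorphism off the hyperplane $s_i+a_i=0$. The generic fiber of each $\cH_a$ is $M$.
\item[(2)] If $U_J$ is affine, then $C_a(p)$ has hypercohomology only in degree $n-1$, and $\cH_a$ is a vector bundle of rank $N$ near $p$.
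\item[(3)] If moreover $p_i+a_i=0$, then near $p$ the residue along $D_i$ identifies $\cH_a/\cH_{a+e_i}$ with the logarithmic cohomology of $D_i$ in degree $n-2$. This is a vector bundle of rank $N_i$ on the hyperplane $s_i+a_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a local equation of $D_i$. A local section of $C_a/C_{a+e_i}$ has the form $u^{a_i}(\alpha+d\log u\wedge\beta)$, where $\alpha$ and $\beta$ are twisted logarithmic forms on $D_i$. This exhibits the quotient as the shifted cone of multiplication by $s_i+a_i$. Hence it is acyclic where $s_i+a_i\neq0$. The union of all $C_a$ is the de Rham complex of $U$, so (1) follows.

For (2), we may allow arbitrary poles along $D_i$ for $i\notin J$, by the same computation. This gives a complex of coherent sheaves on the affine variety $U_J$, which has no hypercohomology above degree $n-1$. The complex $C_a(p)$ is dual to $C_{\mathbf 1-a}(-p)$ by \cite[Appendix A]{EV}, so there is none below degree $n-1$ either. Its Euler characteristic is $\chi(U)$, and base change gives (2). This argument applies to any line bundle with an integrable logarithmic connection, provided the components with non-integer residue have affine complement.

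Over the hyperplane $s_i+a_i=0$, the connection on $\cO(-aD)$ has no pole along $D_i$, so it restricts to $D_i$. By the first paragraph, the residue is a quasi-isomorphism from $C_a/C_{a+e_i}$ to the logarithmic complex of that restriction, shifted by one. Since $D_i\cap U_J$ is affine, (2) applies to it. The long exact sequence now gives (3).
\end{proof}

If $p_i$ is an integer and $p_i\leq0$, we define $W_i(p)\subseteq\cH(p)$ to be the image of $\cH_{(1-p_i)e_i}(p)$. In the situation of Lemma \ref{lem:log}, this is the kernel of the residue along $D_i$.

\begin{lemma}\label{lem:residues}
Let $J=\{i:p_i\in\ZZ\}$. Suppose that $U_J$ is affine and $p_j\leq0$ for $j\in J$. Then the subspaces $W_j=W_j(p)$ satisfy
\begin{equation}\label{eq:position}
\operatorname{codim}\sum_{i\in I}W_i\,=\,N_I\quad\text{for all }I\subseteq J,
\qquad\text{and}\qquad
\dim\bigcap_{j\in J}W_j\,\geq\,|\chi(U_J)|.
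\end{equation}
\end{lemma}

\begin{proof}
Let $a_j=-p_j$ for $j\in J$, and $a_j=0$ otherwise. Then $\cH=\cH_a$ near $p$, and $W_j$ is the image of $\cH_{a+e_j}(p)$. We apply Lemma \ref{lem:log}(3) both to $a$ and to $a+e_j$, where $j\neq i$. It shows that the residue identifies $\cH(p)/W_i$ with the analogous space for $D_i$, and that it maps $W_j$ onto the analogous subspace. The first claim follows by induction on the dimension. In dimension zero, each $W_j$ is the whole space.

By Deligne's comparison theorem, $\cH(p)=H^{n-1}(U,\mathbb{L})$ for a local system $\mathbb{L}$ of rank one that extends to $U_J$. Remove the divisors $D_j$, for $j\in J$, from $U_J$ one at a time. By the Gysin sequence, the kernel of each restriction map on $H^{n-1}$ comes from $H^{n-3}$ of the removed divisor. That group vanishes as in Lemma \ref{lem:log}(2). Hence $H^{n-1}(U_J,\mathbb{L})$ injects into $\cH(p)$. It has dimension $|\chi(U_J)|$, and all residues vanish on it.
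\end{proof}

We also need a lattice at infinity. Let $\cO_\infty\subset K$ be the ring of rational functions of degree at most zero. This is a discrete valuation ring with residue field $\kappa=\CC(\PP(H))$. The inverse $\hbar$ of a linear form is a uniformizer. The shifts satisfy $\sigma_a(g)/g\equiv1$ modulo $\hbar$ for all $g\in K^*$. The following is the classical limit of \cite{MT}, in logarithmic form.

\begin{lemma}\label{lem:infinity}
There is an $\cO_\infty$-lattice $\cH_\infty\subset M$ that is invariant under all shifts. The quotient $\cH_\infty/\hbar\cH_\infty$ is free of rank one over the coordinate ring of the finite $\kappa$-scheme $\{\omega=0\}\subset U$. The shift $\sigma_a$ acts on it as multiplication by $f^a$.
\end{lemma}

\begin{proof}
Use the complexes $\Omega^\bullet_Y(\log D)(-aD)\otimes\cO_\infty$ with differential $\hbar\,(d+\omega\wedge)$. Each $\hbar(s_i+a_i)$ is a unit. Hence their hypercohomology is independent of $a$, and so it is invariant under shifts. Modulo $\hbar$ we obtain the Koszul complex of the logarithmic form $\hbar\omega$. This form has nonzero residues, so it has no zeros on $D$. Its zero scheme is both projective and affine, hence finite. The Koszul complex thus resolves a line bundle on that scheme.
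\end{proof}

We recall the facts we need from Picard--Vessiot theory; see \cite[Chapter 1]{vdPS} for one shift and \cite[\S6]{HarSin} for several. Let $V=\CC^N$. There is a closed subscheme $\cP\subset\operatorname{Isom}(V\otimes K,M)$ that is stable under shifts, is minimal with this property, and is a torsor under $\Gal(M)\subseteq\GL(V)$. Twisting by $\cP$ is a tensor equivalence from the representations of $\Gal(M)$ to the subquotients of the difference modules built from $M$ by sums, tensor products and duals.

\begin{lemma}\label{lem:irreducible}
Suppose that $N>0$ and that $F$ is finite and primitive. Then $G$ is reductive and acts irreducibly on $V$. It is the full Galois group for a sublattice of finite index in $\Lambda$.
\end{lemma}

\begin{proof}
Replace $K$ by $\CC[H]$ in (\ref{eq:M}), and call the result $M_0$. The algebra generated by $\CC[H]$ and the shifts is the ring of differential operators on $T$, and $M_0$ is the direct image of $\cO_U$ under $F$; see \cite{LS91}. The map $F$ is finite and birational onto its image, and $U$ is smooth. Hence $M_0$ corresponds to the intersection complex of $F(U)$. It is therefore a simple module with support $F(U)$. Since $M\neq0$, it embeds in $M$. Clearing denominators shows that it meets every nonzero $\CC[H]$-submodule of $M$. Thus $M$ is a simple difference module, and $M_0$ is its only simple submodule over the differential operators. In particular, $\Gal(M)$ is irreducible and reductive, and $M$ determines $F(U)$.

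The scheme $\cP/G$ is finite over $K$. Its branch divisor in $H$ is invariant under $\Lambda$, hence empty. So $\cP/G$ is a disjoint union of copies of $\operatorname{Spec}K$, and $\Lambda$ permutes these transitively. It follows that $\Gal(M)/G=\Lambda/\Lambda'$ for a sublattice $\Lambda'$, whose Galois group is $G$. The characters of this finite group correspond to the modules $K_t$ of rank one, on whose generator $\sigma_a$ acts by $t^a$, for certain torsion points $t\in T$.

If $G$ were reducible, then $\End_G(V)$ would contain a nontrivial character of $\Lambda/\Lambda'$. This gives $M\simeq M\otimes K_t$ with $t\neq1$. The right hand side is the module for the map $t\cdot F$. Hence $t\cdot F(U)=F(U)$, which contradicts primitivity.
\end{proof}

\section{Walls and Cocharacters}\label{sec:walls}

This section has two aims. We first show that the subspaces $W_i$ come from $G$, and that they detect every simple factor of $G$. We then compare (\ref{eq:position}) with the classification of such subspaces.

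Borrowing a word from physics, we call $J\subseteq[m]$ \emph{soft} if $U_J$ is affine, the coordinates $s_j$ for $j\in J$ are linearly independent on $H$, and no other $s_i$ lies in their span. Throughout this section we assume that $F$ is finite and primitive, that each singleton is soft, and that each $N_i$ is positive. Then $N\geq N_i>0$. We replace $\Lambda$ by the sublattice in Lemma \ref{lem:irreducible}, so that $\cP$ is a $G$-torsor.

A subspace of $V$ is \emph{special} if it is the fixed space of a cocharacter $\CC^*\to G$ whose weights on $V$ lie in $\{0,1\}$. Its stabilizer in $G$ is parabolic. Hence the special subspaces form finitely many closed $G$-orbits in the Grassmannians of $V$. A \emph{wall of index $i$} is the $\Lambda$-orbit of a hyperplane $\{s_i=k\}$ with $k\in\ZZ$. The idea of comparing the two far ends of such an orbit is familiar for recurrences in one variable \cite{AB,vH}.

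\begin{proposition}\label{prop:walls}
Each wall determines a $G$-orbit of special subspaces, with the following property. Given a soft set $J$ and one wall of index $j$ for each $j\in J$, there are subspaces $W_j\subset V$ in the corresponding orbits that satisfy (\ref{eq:position}).
\end{proposition}

\begin{proof}
Choose a dense open set $H^\circ\subseteq H$ over which $\cH$ is a vector bundle and $\cP$ extends to a $G$-torsor of frames of $\cH$. For $p\in H^\circ$, this identifies $\cH(p)$ with $V$, up to the action of $G$. Fix a hyperplane $Z=\{s_i=k\}$ that meets $H^\circ$, with $k\leq0$ an integer. Pick $b\in\Lambda$ such that $k+b_i>0$ and $Z+b$ also meets $H^\circ$.

Let $q$ be a very general point of $Z$. Then $q_i$ is its only integer coordinate. By Lemma \ref{lem:log}, the shift by $b$ gives a map of stalks
\begin{equation}\label{eq:shift}
\sigma_b\,:\ \cH_{q+b}\ \xrightarrow{\ \sim\ }\ (\cH_b)_q\,=\,(\cH_{(1-k)e_i})_q\ \subset\ \cH_q .
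\end{equation}
Its cokernel is free of rank $N_i$ over the local ring of $Z$, and its image in the fiber is $W_i(q)$. Restrict (\ref{eq:shift}) to a formal arc through $q$ transverse to $Z$, with parameter $\epsilon$. Trivialize both torsors over $\CC[[\epsilon]]$. Since shifts preserve $\cP$, our map becomes a matrix $g\in G(\CC((\epsilon)))$. The Cartan decomposition writes it as
\begin{equation}\label{eq:cartan}
g\,=\,g_1\,\lambda(\epsilon)\,g_2,\qquad\text{where }\,g_1,g_2\in G(\CC[[\epsilon]])\,\text{ and }\,\lambda:\CC^*\to G.
\end{equation}
The elementary divisors of $g$ are $1$ and $\epsilon$, so the weights of $\lambda$ lie in $\{0,1\}$. The image $W_i(q)$ of $g(0)$ is the fixed space of a conjugate of $\lambda$. Hence it is special.

The points $p\in Z\cap H^\circ$ where $W_i(p)$ has its generic codimension $N_i$ form an irreducible open subset of $Z$. On it, $W_i$ is a subbundle. Its very general fibers lie in finitely many closed orbits, so all its fibers lie in one of them. Any two hyperplanes with $k\leq0$ in the same wall are related by a shift that identifies $\cH$, $\cP$ and $W_i$ at their generic points. Thus the orbit depends only on the wall.

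Now let $J$ be soft. The projection $H\to\CC^J$ is onto, and the negative integer vectors allowed by the given walls are Zariski dense in $\CC^J$. The fiber over one of them meets $H^\circ$. A very general point $p$ of that fiber has no further integer coordinates. We apply Lemma \ref{lem:residues} to $p$.
\end{proof}

\begin{proposition}\label{prop:visible}
Every simple factor of $G$ acts nontrivially on the orbit of some wall.
\end{proposition}

\begin{proof}
Suppose a simple factor, with Lie algebra $\mathfrak g$, preserves all these subspaces. Then each cocharacter $\lambda$ in (\ref{eq:cartan}) has no positive weight on $\mathfrak g$. Its weights on $\mathfrak g$ are symmetric about zero, so $\lambda$ acts trivially on $\mathfrak g$. The irreducible representation $\mathfrak g$ of $G$ corresponds to a simple difference module $R\subset\End(M)$ of rank at least three. We shall find a submodule of rank one.

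For each prime divisor $Z$ of the projective closure of $H$, let $\cH_Z\subset M$ be the image of the stalk of $\cH$ at $Z$. At infinity we take the lattice in Lemma \ref{lem:infinity}. Put $R_Z=R\cap\End(\cH_Z)$. By Lemmas \ref{lem:log}(1) and \ref{lem:infinity}, the shifts permute the lattices $R_Z$ for all $Z$ that lie in no wall.

In a wall, consider only the hyperplanes that meet $H^\circ$. This omits finitely many. For the others, $R_Z$ is the twist of $\mathfrak g$ by the torsor. A shift between two of them matches the lattices $R_Z$. Indeed, if both have $k\leq0$ or both have $k>0$, this holds by Lemma \ref{lem:log}(1). Otherwise it holds by (\ref{eq:cartan}), since $\lambda$ acts trivially on $\mathfrak g$. We redefine $R_Z$ on the omitted hyperplanes by shifting.

There are finitely many walls. We thus have a $\Lambda$-invariant family of lattices, and a fixed $K$-basis of $R$ spans all but finitely many of them. Consider the elements of $R$ that lie in $R_Z$ for all $Z\subset H$ and that lie in $\hbar^{-l}R_\infty$. They form a finite-dimensional $\CC$-vector space, which is nonzero for $l\gg0$. The shifts act on it and commute, so they have a common eigenvector. This spans a submodule of rank one, a contradiction.
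\end{proof}

We call $J$ a \emph{minimal nonface} if it is soft, $N_J=0$, and $N_I>0$ for all proper subsets $I\subset J$.

\begin{lemma}\label{lem:simple}
Suppose that any two indices in $[m]$ are joined by a chain of overlapping minimal nonfaces. Then $G$ has exactly one simple factor, and it contains the scalars.
\end{lemma}

\begin{proof}
The space $V$ is a tensor product of irreducible representations of the simple factors. A cocharacter with only two weights is nontrivial on just one of these factors. Consider subspaces $W_j$ as in Proposition \ref{prop:walls}, for a minimal nonface $J$. Each $W_j$ is proper since $N_j>0$, and it is nonzero since $N_J\neq N_{J\backslash j}$. So it is moved by exactly one simple factor.

Suppose these factors are not all the same. Then $V=V_1\otimes V_2$ and $J=J_1\sqcup J_2$, with both parts nonempty, where $W_j=W_j'\otimes V_2$ for $j\in J_1$ and $W_j=V_1\otimes W_j'$ for $j\in J_2$. Now (\ref{eq:position}) gives $N\cdot N_J=N_{J_1}N_{J_2}>0$, which is false. Hence all walls are moved by the same factor. By Proposition \ref{prop:visible}, there is no other factor. Finally, the cocharacters in (\ref{eq:cartan}) have nontrivial determinant, so $G$ has an infinite center. This consists of scalars.
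\end{proof}

Special subspaces of such groups have been classified. We use the result in the form given by Serre \cite[\S3]{Serre}; see also the table in \cite[\S4]{Pink}. We write $W^\perp\subset V^*$ for the annihilator of $W$.

\begin{lemma}[Serre]\label{lem:serre}
Let $G\subseteq\GL(V)$ be connected, reductive and irreducible. Suppose that it contains the scalars, has one simple factor, and admits a special subspace other than $0$ and $V$. Then one of the following holds, where $W$ is any such subspace.
\begin{enumerate}
\item[(A)] $G=\GL(V)$.
\item[(B)] $G$ is the connected group of similitudes of a nondegenerate symmetric or alternating form on $V$, and $W$ is Lagrangian.
\item[(C)] $G$ is the image of $\GL(E)$ acting on $V=\bigwedge^kE$, with $2\leq k\leq\dim E-2$. The space $W^\perp$ is the kernel of the wedge product with some $\varphi\in E^*$, or of the contraction with some $u\in E$.
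\item[(D)] $V$ is the spin representation of $\mathfrak{so}_{2l+1}$ with $l\geq3$, or a half-spin representation of $\mathfrak{so}_{2l}$ with $l\geq5$. The space $W^\perp$ is the kernel of Clifford multiplication by an isotropic vector.
\end{enumerate}
In cases (B) and (D) we have $\dim W=N/2$.
\end{lemma}

In case (C), each wall has one of two types, wedge or contraction. We record when an intersection of the spaces $W^\perp$ is nonzero. A nonzero $k$-form that is divisible by given $\varphi_i$ and killed by given $u_j$ exists if and only if
\begin{equation}\label{eq:wedge}
\varphi_i(u_j)=0\ \text{ for all }i,j,\qquad \operatorname{rank}(\varphi_i)\leq k,\qquad \operatorname{rank}(u_j)\leq\dim E-k .
\end{equation}
In particular, two walls of the same type never form a minimal nonface. So case (C) cannot occur if there are three indices of which any two form a minimal nonface.

\begin{proposition}\label{prop:three}
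For a primitive SNC arrangement of $m\geq n+2$ hypersurfaces on $Y$, one of the following holds.
\begin{enumerate}
\item[(i)] $G=\GL_N$.
\item[(ii)] $G$ is as in (B), all $N_i$ equal $N/2$, and $\chi\bigl(Y\backslash(D_i\cup D_j)\bigr)=0$ for all $i\neq j$.
\item[(iii)] $\cA$ is a hyperplane arrangement in $\PP^{n-1}$ with $3\leq n\leq m-3$, and $G$ is the image of $\GL_{m-2}$ acting on $\bigwedge^{n-1}\CC^{m-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $D_i$ are ample, so every set of at most $m-2$ indices is soft. We have $N_J=0$ for $|J|\geq n$, and
\begin{equation}\label{eq:bezout}
N_I\,=\,\deg(Y)\prod_{i\in I}d_i\qquad\text{for }\,|I|=n-1 .
\end{equation}
By (\ref{eq:position}), the number $N_I$ can only grow when $I$ shrinks. Hence the assumptions of this section hold, and every $n$-set $J$ is a minimal nonface. We may apply Lemmas \ref{lem:simple} and \ref{lem:serre}.

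If all numbers (\ref{eq:bezout}) equal one, then $\cA$ is a hyperplane arrangement. Indeed, all $d_i$ equal one, and any $n$ of the $f_i$ define a finite map of degree one to $\PP^{n-1}$. In that situation
\begin{equation}\label{eq:linear}
N_I\,=\,\binom{m-2-|I|}{n-1-|I|}.
\end{equation}

Case (A) is (i). In case (B), apply Proposition \ref{prop:walls} to $J=[m]\backslash\{i,j\}$. The Lagrangian subspaces indexed by $J$ span $V$, so their intersection is zero. By (\ref{eq:position}), we get $\chi(U_J)=0$. This is (ii).

In case (C) we have $n\geq3$, by the remark after (\ref{eq:wedge}). For an $n$-set $J$, the conditions (\ref{eq:wedge}) fail, but they hold for each proper subset. So it is a rank condition that fails. By minimality, all walls in $J$ have the same type. After replacing $E$ by $E^*$ if necessary, this is the wedge type. Any $n-1$ of the $\varphi_j$ have rank at most $k$, while all $n$ have larger rank. Thus they are independent, and $k=n-1$. It follows that all numbers (\ref{eq:bezout}) equal one. Comparing $N=\binom{\dim E}{n-1}$ with (\ref{eq:linear}) gives $\dim E=m-2$. This is (iii).

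It remains to exclude (D), where $N\geq8$. If $Y$ is a curve of genus $g$, then $N=2g-2+mN/2$ with $m\geq4$. This forces $N\leq2$. So let $n\geq3$, and let $v_j$ be the isotropic vectors for an $n$-set $J$. Any two have a common kernel, so they are orthogonal. An isotropic subspace of dimension $k$ kills a space of dimension $2^{l-k}$ in the full spin module. For $\mathfrak{so}_{2l}$ and $k<l$, this space is split evenly between the two half-spin modules. Since $J$ is a minimal nonface, $V$ must be half-spin, and the $v_j$ must be a basis of a maximal isotropic subspace. Hence $l=n$, and $N_I=2^{n-1-|I|}$ for $|I|<n$. Again $\cA$ is a hyperplane arrangement. But for $|I|=n-2$, formula (\ref{eq:linear}) gives $m-n=2$. For $|I|=n-3$, it then gives $3=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} and Corollary \ref{cor:implicit}]
The complement of two hyperplanes has Euler characteristic zero. Thus the hypothesis of Theorem \ref{thm:general} rules out both (ii) and (iii).

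Let $Y$ be a complete intersection of degrees $e_1,\ldots,e_c$, where $c\geq0$. The top Chern class of the logarithmic cotangent bundle shows that $(-1)^{n-1}\chi(Y\backslash(D_i\cup D_j))/\deg(Y)$ is the coefficient of $z^{n-1}$ in
\[
(1-z)^{n-2}\prod_{e}\frac{1-z}{1-ez}\ =\ \sum_{k\geq0}h_k\,z^k(1-z)^{n-2-k}.
\]
Here $e$ runs over $e_1,\ldots,e_c,d_i,d_j$, and $h_k$ is the complete symmetric polynomial in the numbers $e-1$. That coefficient is $h_{n-1}$. It is positive unless all $e$ equal one. For $c=0$ this proves Theorem \ref{thm:main} whenever some $d_i\geq2$.

In Corollary \ref{cor:implicit} we have $m=n+1+c\geq n+2$. The map $F$ is an embedding, and its image spans a hyperplane in $\PP^{m-1}$ whose equation involves all coordinates. No $t\neq1$ preserves that hyperplane, so $\cA$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:string}]
Take $Y=\overline{\cM}_{0,r}$. The boundary divisors $D_S$ are indexed by splits $S|S^c$ of $[r]$ into parts of size at least two. We have $N=(r-3)!$ and $N_S=(|S|-2)!\,(r-|S|-2)!$. The map $F$ embeds $U$ as a linear space whose matroid, that of the complete graph $K_{r-1}$, is connected. So $F$ is primitive.

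We claim that any set of at most two splits is soft. They are chords of a polygon for some cyclic order of $[r]$. The complement of all boundary divisors that are not chords is affine, by Brown \cite[\S2]{Brown}. It stays affine when further divisors are removed. The Mandelstam invariants $X_{ab}$ of the chords form a basis of the linear forms on $H$. A split that is not a chord changes sides at four or more vertices of the polygon. Its invariant is a signed sum of the $X_{ab}$ over all non-adjacent pairs of these vertices. For $r\geq5$ there are at least three such pairs. This proves the claim.

Crossing splits have disjoint divisors, so they form a minimal nonface. Every split crosses one with $|S|=2$, and $\{i,j\}$ crosses $\{i,k\}$. Hence Lemma \ref{lem:simple} applies. For $r=5$ we have $N=2$, and we are done. For $r\geq6$, the ratio $N_{\{1,2\}}/N=1/(r-3)$ for the split $S=\{1,2\}$ excludes (B) and (D). The pairwise crossing splits $\{1,2\},\{1,3\},\{1,4\}$ exclude (C).
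\end{proof}

\section{Back to the Likelihood Correspondence}\label{sec:classical}

It remains to decide which hyperplane arrangements are exceptional, and to prove the two consequences in Section \ref{sec:main}. The numbers (\ref{eq:linear}) do not depend on the position of the hyperplanes, but the critical points do.

Let $\cA$ be an SNC hyperplane arrangement. We identify $\PP^{n-1}$ with $\PP(L)$, and $T$ with the torus in $\PP^{m-1}$. Vectors are multiplied coordinatewise. A point $x$ is critical for $s$ precisely when $y=s/x$ lies in $L^\perp$. So the likelihood correspondence is birational to the source of the map
\[
\mu\,:\,\PP(L)\times\PP(L^\perp)\to\PP(H),\qquad(x,y)\mapsto xy .
\]
This map has no base points, since $x$ and $y$ together have at most $m-2$ zero coordinates. Hence it is finite of degree $N=\binom{m-2}{n-1}$. The $N$ critical points in $T(\bar\kappa)$ are generic points of $\PP(L)$. By primitivity, they remain distinct in the $\QQ$-vector space $T(\bar\kappa)\otimes\QQ$.

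The next lemma is the analogue of a microlocal construction due to Kr\"amer \cite{Kraemer}.

\begin{lemma}\label{lem:weights}
There is a linear map from the rational weight space of $G$ to $T(\bar\kappa)\otimes\QQ$ that sends the weights of $V$ bijectively to the critical points.
\end{lemma}

\begin{proof}
Complete $K$ at infinity, and pass to an unramified extension $\hat K$ over whose residue field the critical points are defined. The shifts extend to $\hat K$, acting trivially on the residue field. By Lemma \ref{lem:infinity}, a general shift $\sigma_a$ has distinct eigenvalues $x^a$ modulo $\hbar$. Its eigenlines lift uniquely, by successive approximation, and so the lifts are stable under all shifts. Thus $M\otimes\hat K$ is a direct sum of modules $M_x$ of rank one.

Consider the torus whose characters are generated by the critical points in $T(\bar\kappa)\otimes\QQ$. Let it act on $M_x$ through $x$. Modules of rank one with different eigenvalues modulo $\hbar$ are not isomorphic. Hence this torus preserves every difference submodule of every tensor construction of $M$. The stabilizer of all these submodules is a form of $G$. So our torus lies in a maximal torus of that form, and restriction of characters is the desired map.
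\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that all $f_i$ are linear. We examine the cases (ii) and (iii) of Proposition \ref{prop:three}, and then we prove the converses.

Suppose (ii) holds. By (\ref{eq:linear}), the equation $N_i=N/2$ means $m=2n$. The divisor $\{x_i=0\}$ maps to $\{s_i=0\}$ under $\mu$ with degree $N/2$. So the product of all critical points is $s^{N/2}$, up to a constant in $T$. The weights of $V$ come in pairs with a common sum. By Lemma \ref{lem:weights}, each critical point $x$ has a partner $x'$ with $s=wxx'$ for a constant $w\in T$. Then the generic point $s/x$ of $L^\perp$ lies in $wL$. Hence the dual points are self-associated. If $n=2$, then $N=2$ and $G=\GL_2$.

Suppose (iii) holds. Fix a set $Q$ of four indices, with complement $J$. Let $s^0\in\PP(H)$ be a general point with $s^0_j=0$ for $j\in J$. For $I\subseteq J$, the four hyperplanes in $Q$ define a likelihood function on $D_I$. It has $1,2,1$ critical points when $|I|=n-1,n-2,n-3$. Each gives a point $(x,y)$ of $\mu^{-1}(s^0)$, where $x$ vanishes exactly on $I$ and $y$ vanishes on $J\backslash I$. Their total number is
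\[
\binom{m-4}{n-1}+2\binom{m-4}{n-2}+\binom{m-4}{n-3}\,=\,N.
\]
Hence $\mu$ is \'etale over $s^0$, and the critical points are analytic germs near $s^0$. For $j\in J$, the coordinate $x_j$ has order one along $s_j=0$ if $j\in I$, and order zero otherwise. By Lemma \ref{lem:weights}, these orders define an affine map from the affine span of the weights to $\QQ^J$. It is onto, since the sets $I$ of sizes $n-2$ and $n-3$ all occur. The source has dimension $m-3$, so the fibers are parallel lines.

For each $I$ of size $n-2$, the two critical points $x,x'$ have weights in the same fiber. The difference of two weights of $\bigwedge^{n-1}\CC^{m-2}$ has entries $0,\pm1$. So this difference is independent of $I$, up to sign. Hence $x/x'$ is independent of $I$, up to inversion and torsion.

Now set $s_j=0$ for $j\in J$, and keep only the coordinates in $Q$. Write $\tau_q$ for the four marked points on the line $D_I$, and $z,z'$ for the two critical points. Then $x/x'$ has coordinates $(\tau_q-z)/(\tau_q-z')$. As $s$ varies, $z$ and $z'$ vary freely. Thus $x/x'$ sweeps out the surface in $\PP^3$ of vectors whose entries have the same cross-ratio as the $\tau_q$. This is a quadric cone with vertex $(1:1:1:1)$, and it is invariant under inversion. A translation between two such cones fixes the vertex, so it is trivial. We conclude that the cross-ratio of $Q$ on $D_I$ does not depend on $I$.

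Choose coordinates $u_1,\ldots,u_n$ on the dual space in which $f_1,\ldots,f_n$ are the coordinate points. Let $Q$ consist of $n$ and three larger indices, and let $I=[n-1]\backslash\{k\}$. The coordinate on $D_I$ is $u_n/u_k$, and it sends $f_n$ to infinity. So, on the points $f_{n+1},\ldots,f_m$, the functions $u_n/u_k$ agree up to affine changes: $u_n/u_k=\alpha_k(\tau-c_k)$ for one parameter $\tau$. The $c_k$ are distinct, by general position. This parametrizes a rational normal curve through all $m$ points.

Conversely, suppose the dual points lie on such a curve. Then $U$ is the $(n-1)$st symmetric power of a line $C$ with $m$ punctures. By the K\"unneth formula, $M$ is $\bigwedge^{n-1}$ of the module of $C$, up to a factor of rank one \cite{Terasoma}. The group of $C$ is $\GL_{m-2}$, by the case $n=2$. This proves (a). Finally, Gel'fand--Graev duality \cite{GG}, which is the Fourier transform on $\CC^m$, identifies the module of $L^\perp$ at $s$ with the module of $L$ at $-s$, up to a product of Gamma functions. The latter module is $M^*$, by Poincar\'e duality. For self-associated points, $M$ is therefore isomorphic to $M^*$ up to a factor of rank one. When $n\geq3$ this excludes (i), and (b) follows.
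\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:independent}]
The polynomial relations among the values of a solution form a prime ideal in $\Sym(M)$ that is stable under shifts. It corresponds to a $\GL_N$-stable ideal in $\Sym(V)$. If it is nonzero, then it contains $\Sym^k(M)$ for some $k$. Being prime, it contains $M$, and the solution is zero.
\end{proof}

The passage from one arrangement to a family follows an idea in \cite{LawSaw,JKLM}: the monodromy group is normalized by the convolution group.

\begin{proof}[Proof of Theorem \ref{thm:families}]
We form $M$ over the field $\CC(B)(s)$. The geometric generic fiber of the family is abstractly isomorphic to a very general fiber. So the traceless part of $\End(M)$ is a simple difference module. The Gauss--Manin connection $\nabla_z$ commutes with the shifts. Let $\mathfrak h\subseteq\End(M)$ be the Lie algebra of its generic differential Galois group, that is, of the stabilizer of all $\nabla_z$-stable subspaces in tensor constructions. The shifts permute these subspaces, so they preserve $\mathfrak h$. Hence $\mathfrak h$ contains all traceless endomorphisms, or it consists of scalars.

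In the first case we are done. Indeed, the family is defined over a countable field, and differential Galois groups commute with extension of constants \cite[\S1.3]{KatzDG}. So the group contains $\SL_N$ for very general $s$. The connection has regular singularities, so this group is the Zariski closure of the monodromy.

In the second case, $\End(M)$ has a basis of horizontal sections over a finite field extension. We extend the valuation at infinity to that field. Modulo the maximal ideal, $\hbar\nabla_z$ acts as zero on the lattice spanned by this basis. By the Jordan--H\"older Theorem, its eigenvalues are then zero on the reduction of every stable lattice. The lattice $\cH_\infty$ is stable under $\hbar\nabla_z$, since $\partial_z$ lifts locally to vector fields tangent to $D$. On its reduction, $\hbar\nabla_z$ is multiplication by $\hbar\,\partial_z\log f^s$. The eigenvalues on $\End(\cH_\infty)$ are the differences of the values of this function. So $\partial_z\log f^s$ takes the same value at all critical points.

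Consider the component of the critical scheme that dominates $U$. It has the dimension of $H$. It lies in no hyperplane $s_i=0$, because the other $m-1$ forms still define a finite map. Off these hyperplanes the critical scheme is finite over $H$, as in Lemma \ref{lem:infinity}. So our component dominates $H$. Let $x(s,z)$ be one of its branches, with critical value $\phi=\log f^s(x)$. Then $\partial_z\phi$ is the common value above, and the gradient of $\phi$ in $s$ is $\log F_z(x)$. Hence $\partial_z\log F_z(x(s,z))$ is the same for all branches, so it equals their average. The product of the points $F_z(x)$ over all branches is rational in $s$, with zeros and poles only on the hyperplanes $s_i=0$. Its coordinates are therefore monomials in $s$ times functions of $z$. Thus $\partial_z\log F_z(x(s,z))$ does not depend on $s$. As $x(s,z)$ sweeps out $U_z$, the varieties $F_z(U_z)$ move by translation. This was excluded.
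\end{proof}

Several questions remain. Our proofs use a soft set of size $n$, so they do not cover $m=n+1$, where $F(U)$ is a hypersurface. This boundary case includes toric models. We have also worked only in characteristic zero. By the formalism of \cite{FFK}, an $\ell$-adic version of Theorem \ref{thm:general} would give the distribution of the character sums $\sum_x\chi_1(f_1(x))\cdots\chi_m(f_m(x))$ as the characters vary. Finally, Theorem \ref{thm:string} needed only the boundary complex of a compactification and the affineness of some of its charts. It is natural to try the same approach on the configuration spaces $X(k,n)$ and on Feynman integrals.

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}

\bibitem{Aomoto} K.~Aomoto. Les \'equations aux diff\'erences lin\'eaires et les int\'egrales des fonctions multiformes. \emph{J. Fac. Sci. Univ. Tokyo} 22, 1975.

\bibitem{AB} D.~Arinkin and A.~Borodin. Moduli spaces of $d$-connections and difference Painlev\'e equations. \emph{Duke Math. J.} 134, 2006.

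\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.~Klausen, and E.~Panzer. Feynman integral relations from parametric annihilators. \emph{Lett. Math. Phys.} 109, 2019.

\bibitem{Brown} F.~Brown. Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42, 2009.

\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels. The maximum likelihood degree. \emph{Amer. J. Math.} 128, 2006.

\bibitem{EV} H.~Esnault and E.~Viehweg. Logarithmic de Rham complexes and vanishing theorems. \emph{Invent. Math.} 86, 1986.

\bibitem{FFK} A.~Forey, J.~Fres\'an, and E.~Kowalski. Arithmetic Fourier transforms over finite fields. arXiv:2109.11961.

\bibitem{GL} O.~Gabber and F.~Loeser. Faisceaux pervers $\ell$-adiques sur un tore. \emph{Duke Math. J.} 83, 1996.

\bibitem{GG} I.~M. Gel'fand and M.~I. Graev. A duality theorem for general hypergeometric functions. \emph{Dokl. Akad. Nauk SSSR} 289, 1986.

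\bibitem{HarSin} C.~Hardouin and M.~Singer. Differential Galois theory of linear difference equations. \emph{Math. Ann.} 342, 2008.

\bibitem{vH} M.~van Hoeij. Finite singularities and hypergeometric solutions of linear recurrence equations. \emph{J. Pure Appl. Algebra} 139, 1999.

\bibitem{HuhSt} J.~Huh and B.~Sturmfels. Likelihood geometry. arXiv:1305.7462.

\bibitem{JKLM} A.~Javanpeykar, T.~Kr\"amer, C.~Lehn, and M.~Maculan. The monodromy of families of subvarieties on abelian varieties. arXiv:2210.05166.

\bibitem{KSSW} T.~Kahle, H.~Schenck, B.~Sturmfels, and M.~Wiesmann. The likelihood correspondence. arXiv:2503.02536.

\bibitem{KatzDG} N.~Katz. On the calculation of some differential Galois groups. \emph{Invent. Math.} 87, 1987.

\bibitem{KatzCE} N.~Katz. \emph{Convolution and Equidistribution}. Princeton University Press, 2012.

\bibitem{KatzKR} N.~Katz. On a question of Keating and Rudnick about primitive Dirichlet characters with squarefree conductor. \emph{Int. Math. Res. Not.}, 2013.

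\bibitem{Kraemer} T.~Kr\"amer. Characteristic cycles and the microlocal geometry of the Gauss map, I. arXiv:1604.02389.

\bibitem{LawSaw} B.~Lawrence and W.~Sawin. The Shafarevich conjecture for hypersurfaces in abelian varieties. arXiv:2004.09046.

\bibitem{LS91} F.~Loeser and C.~Sabbah. \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes. \emph{Comment. Math. Helv.} 66, 1991.

\bibitem{MT} S.-J. Matsubara-Heo and S.~Telen. Twisted cohomology and likelihood ideals. arXiv:2301.13579.

\bibitem{Pink} R.~Pink. $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture. \emph{J. Reine Angew. Math.} 495, 1998.

\bibitem{vdPS} M.~van der Put and M.~Singer. \emph{Galois Theory of Difference Equations}. Springer, 1997.

\bibitem{Serre} J.-P. Serre. Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate. \emph{Ast\'erisque} 65, 1979.

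\bibitem{Terasoma} T.~Terasoma. Exponential Kummer coverings and determinants of hypergeometric functions. \emph{Tokyo J. Math.} 16, 1993.

\end{thebibliography}

\end{document}
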